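\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cech}{\v{C}ech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\coker}{coker}

\title{Limit theorems for persistence diagrams\\ under minimal assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strong law of large numbers for persistence diagrams of a stationary point
process on $\R^N$ is known for the vague topology and for processes with moments
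of all orders. We show that for \cech\ and Rips filtrations no moment is needed,
not even a finite intensity. The law holds in degree $q$ for all filtrations if
and only if the moment of order $q+1$ is finite, and then no mass is lost at the
diagonal. For \cech\ filtrations we also find all the continuous nonnegative test
functions for which every stationary ergodic process obeys the law with a finite
limit: they are those bounded by a multiple of $d(d^2-b^2)^{(N-1)/2}$ at each
realizable birth-death pair $(b,d)$.
\end{abstract}

\section{Introduction}

\subsection{Background}
A persistence diagram lists the scales at which the holes of a point cloud are
created and filled. When the cloud is a stationary point process seen through a
growing window, the diagram divided by the volume settles down to a measure. This
measure is a multiscale descriptor of the process, and it is the natural
reference when diagrams of disordered materials are compared with those of random
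models.

Two questions about the scope of this law are treated here. The first is which
processes obey it. Existing proofs count simplices, so they exclude strongly
clustered processes, although dense clusters create few long bars. The second is
which statistics it covers. Vague convergence sees neither very short bars nor
very large scales, and so it says nothing about the number of bars or about total
persistence.

\subsection{Prior work}
Let $\Phi$ be a simple stationary point process on $\R^N$, viewed as a locally
finite random set. Put $\La_L=[-L/2,L/2)^N$ and $\Phi_A=\Phi\cap A$, and let
$\Phi(A)$ be the cardinality of $\Phi_A$. As in Hiraoka, Shirai and Trinh
\cite{HST}, let $\kappa$ be a measurable $[0,\infty]$-valued function of nonempty
finite subsets of $\R^N$ that vanishes on singletons and satisfies:
\begin{itemize}
\item[(K1)] $\kappa$ is monotone under inclusion;
\item[(K2)] $\kappa$ is invariant under translations;
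\item[(K3)] $\|x-y\|\le\rho(\kappa(\{x,y\}))$ for an increasing $\rho$ that is
finite on $[0,\infty)$.
\end{itemize}
A finite set $Y$ carries the filtration
$K(Y,t)=\{\sigma\subset Y:\kappa(\sigma)\le t\}$. The radius of the smallest
enclosing ball gives the \cech\ filtration, and half the diameter gives the Rips
filtration. Homology is taken over a fixed field. We write $\xi_q(Y)$ for the
$q$th persistence diagram, regarded as a counting measure on
$\Delta=\{(b,d):0\le b<d\le\infty\}$, and $\xi_{q,L}=\xi_q(\Phi_{\La_L})$. Set
\[
A_{r,s}=\{(b,d)\in\Delta: b\le r,\ d>s\}.
\]
For $r\le s$ the mass of $A_{r,s}$ is a persistent Betti number. The following
theorem extends the law for Betti numbers of \cite{YSA}.

\begin{thm}[{\cite[Theorem 1.5]{HST}}]\label{thm:old}
If $\E\,\Phi(\La_1)^k<\infty$ for every $k$, then $L^{-N}\E\,\xi_{q,L}$ converges
vaguely on $\Delta$ to a Radon measure $\nu_q$. If $\Phi$ is also ergodic, then
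$L^{-N}\xi_{q,L}\to\nu_q$ vaguely almost surely.
\end{thm}

It has been extended to marked processes and to convex windows \cite{SS,SW}, and
to diagrams that retain bars of length zero \cite{JKP}. The growth of the total
number of \cech\ bars is also considered in \cite{SW}. To our knowledge, all these
results keep the assumption on moments. Stronger topologies have been reached for
independent samples. Divol and Polonik \cite{DP} allow unbounded test functions,
and convergence in the optimal transport distances $\mathrm{OT}_p$ is proved in
\cite{DL,ACD}; see \cite{HK} for non-geometric complexes. In degree $0$, Aldous
and Steele \cite{AS} treated the sum of the $N$th powers of the edge lengths of
the minimal spanning tree of a uniform sample.

Several deterministic results bear on the problem. Total persistence of degree
$p>N$ is bounded in a cube \cite{CEHM,Sch}, and an integrated bound for planar
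parallel sets is given in \cite{Gui}. Edelsbrunner, Kahle and Kanazawa \cite{EKK}
bound persistent Betti numbers by snapping points to a grid. For ordinary Betti
numbers we have the following.

\begin{thm}[\cite{EP}]\label{thm:EP}
For $1\le q<N$, the largest $q$th Betti number of a \cech\ complex of $n$ points
in $\R^N$ is of exact order $n^{\gamma_q}$, where
$\gamma_q=\min\{q+1,\lceil N/2\rceil\}$.
\end{thm}

\subsection{Main results}
We say that \emph{the strong law holds in degree $q$} if there is a random Radon
measure $\nu_q$ on $\Delta$, measurable with respect to the invariant
$\sigma$-field, such that $L^{-N}\xi_{q,L}\to\nu_q$ vaguely almost surely and
$L^{-N}\xi_{q,L}(f)\to\nu_q(f)$ in $L^1$ for every $f\in C_c(\Delta)$. This
includes both conclusions of Theorem~\ref{thm:old}. For a Borel set
$A\subset\Delta$ let
\[
m_q(A,M)=\E\max_{Y\subset\Phi_{\La_M}}\sum_{j\le q}\xi_j(Y)(A).
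\]

\begin{thm}\label{thm:vague}
If $m_q(A,M)<\infty$ for all $M$ and all compact $A\subset\Delta$, then the strong
law holds in degree $q$.
\end{thm}

\begin{thm}\label{thm:weak}
If $m_q(\{b\le T\},M)<\infty$ for all $M$ and $T$, then almost surely, for every
$T<\infty$,
\begin{gather}
\lim_{\eta\downarrow0}\limsup_{L\to\infty}
L^{-N}\xi_{q,L}(\{b\le T,\ d-b\le\eta\})=0,\label{eq:noescape}\\
\lim_{L\to\infty}\ \sup_{r,s\in[0,T]}
\bigl|L^{-N}\xi_{q,L}(A_{r,s})-\nu_q(A_{r,s})\bigr|=0.\label{eq:uniform}
\end{gather}
In particular, $L^{-N}\xi_{q,L}(f)\to\nu_q(f)$ for every bounded continuous $f$ on
$\Delta$ that vanishes for large $b$.
\end{thm}

\begin{rem}
Since $\{d\le t\}=A_{t,0}\setminus A_{t,t}$, the curve
$L^{-N}\xi_{q,L}(\{d\le t\})$ converges locally uniformly to $\nu_q(\{d\le t\})$.
Its convergence was expected in \cite[Remark 2.6]{HST}. The loss of mass at the
diagonal envisaged there does not occur.
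\end{rem}

The next theorem shows that these assumptions are the right ones.

\begin{thm}\label{thm:sharp}
\begin{itemize}
\item[\rm(i)] Fix $\kappa$. The strong law holds in degrees $0,\dots,q$ for every
stationary $\Phi$ if and only if $\sup_{Y\subset\La_M}\xi_j(Y)(A)<\infty$ for all
$j\le q$, all $M$ and all compact $A$. This is true for every $q$ when $\kappa$ is
finite and uniformly continuous in the Hausdorff distance. Thus for the \cech\ and
Rips filtrations the strong law holds for every stationary point process.
\item[\rm(ii)] Fix $\Phi$. The strong law holds in degree $q$ for every $\kappa$
if and only if $\E\,\Phi(\La_1)^{q+1}<\infty$. In that case
Theorem~\ref{thm:weak} applies to every $\kappa$.
\item[\rm(iii)] For the \cech\ filtration and $0\le q<N$, Theorem~\ref{thm:weak}
applies if $\E\,\Phi(\La_1)^{\gamma_q}<\infty$. For each $0<\gamma<\gamma_q$ there
are an ergodic $\Phi$ with $\E\,\Phi(\La_1)^\gamma<\infty$ and a degree $j\le q$
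such that $L^{-N}\xi_{j,L}(\{b\le2\})\to\infty$ almost surely.
\end{itemize}
\end{thm}

For the remaining results, let $N\ge2$, let $0\le q<N$ and take the \cech\
filtration. Test functions are now defined on $\Delta^\circ=\{0\le b<d<\infty\}$,
so the single infinite bar is ignored. Finite bars lie in
$\mathcal R_0=\{0\}\times(0,\infty)$ if $q=0$, and in
$\mathcal R_q=\{0<b<d<\infty\}$ if $q\ge1$. Define
\[
w(b,d)=d\,(d^2-b^2)^{(N-1)/2}.
\]

\begin{thm}\label{thm:weight}
Let $\Phi$ be stationary and almost surely nonempty, and put $R=\dist(0,\Phi)$.
Let $\alpha\in\R$ satisfy $\E R^\alpha<\infty$, which is no condition when
$\alpha=0$. Then $\E\,\nu_q(d^\alpha w)\le C_{N,\alpha}\E R^\alpha$, and almost
surely
\[
L^{-N}\xi_{q,L}(f)\to\nu_q(f)\qquad
\text{for all $f\in C(\Delta^\circ)$ with $f=O(d^\alpha w)$}.
\]
For each such $f$ the convergence also holds in $L^1$.
\end{thm}

In particular $\nu_q(w)\le C_N$ for every ergodic process. Up to the constant,
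this is the only upper bound that limiting diagrams obey.

\begin{thm}\label{thm:realize}
There is $c_N>0$ such that every Borel measure $\mu$ on $\mathcal R_q$ with
$\mu(w)\le c_N$ satisfies $\mu\le\nu_q$ for some stationary ergodic point process.
\end{thm}

\begin{cor}\label{cor:iff}
For a continuous $f\ge0$ on $\Delta^\circ$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] $f\le Cw$ on $\mathcal R_q$ for some constant $C$;
\item[\rm(b)] for every stationary ergodic $\Phi$, almost surely
$L^{-N}\xi_{q,L}(f)\to\nu_q(f)<\infty$;
\item[\rm(c)] there is no stationary ergodic $\Phi$ with
$L^{-N}\xi_{q,L}(f)\to\infty$ almost surely.
\end{itemize}
Hence $p=N$ is the only exponent for which the total persistence $\sum(d-b)^p$
obeys the law, with a finite limit, for all stationary ergodic processes. For a
given process and $p\ge(N-1)/2$ it suffices that $\E R^{p-N}<\infty$. A finite
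intensity ensures this when $p\le N$.
\end{cor}

By \cite{DL}, for $p\ge1$ convergence in $\mathrm{OT}_p$ is equivalent to vague
convergence together with convergence of the $p$th total persistence. So the
normalized \cech\ diagrams of every stationary ergodic point process converge in
$\mathrm{OT}_N$.

The proofs retain the division into blocks used in \cite{YSA,HST}, but they count
long bars in place of simplices. The way bars are counted along Mayer--Vietoris
sequences is taken from Buhovsky et al.\ \cite{B+}. Section~\ref{sec:ph} develops
these tools. Theorems~\ref{thm:vague}, \ref{thm:weak} and \ref{thm:sharp} are
proved in Section~\ref{sec:conv}. Section~\ref{sec:vol} and
Appendix~\ref{app:semi} supply a geometric estimate for \cech\ diagrams, from which
the remaining results are derived in Section~\ref{sec:cech}. Open problems are
collected in Section~\ref{sec:concl}.

\section{Geometric models and persistent homology}\label{sec:ph}

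Constants $c,C$ may change from line to line. They never depend on the realization
of $\Phi$, on $L$ or on the block size $M$. Balls $B(x,r)$ are closed, and
$Y^{(1)}$ is the union of the unit balls centered in $Y$.

\subsection{Counting bars}
Persistence modules are indexed by a bounded interval $J=[t_0,t_1)$. They are
finite direct sums of bars $[b,d)\subset J$. We meet two kinds of filtrations:
those of finite simplicial complexes, and the sublevel sets of continuous
semialgebraic functions whose sublevel sets are compact. Both have homology of
this form. Let $n_\ell(V)$ be the number of bars of $V$ of length greater than
$\ell\ge0$, and let $\beta^{r,s}(V)$ be the rank of $V_r\to V_s$.

\begin{lem}[cf.\ \cite{B+}]\label{lem:count}
{\rm(a)} $n_\ell$ does not increase on passing to a submodule or a quotient.
{\rm(b)} If $U\to V\to W$ is exact, then, for $\ell\ge0$ and $r\le u\le s$ in $J$,
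\[
n_{2\ell}(V)\le n_\ell(U)+n_\ell(W),\qquad
\beta^{r,s}(V)\le\beta^{r,u}(W)+\beta^{u,s}(U).
\]
\end{lem}

\begin{proof}
List the finitely many parameters at which the modules change. They then become
graded modules over a polynomial ring in one variable, and $n_0$ is the least
number of generators. This gives (a) for $\ell=0$. Let $V[\ell]\subset V$ be the
submodule whose space at $t$ is the image of $V_{t-\ell}$, taken to be zero if
$t-\ell\notin J$. Then $n_\ell(V)=n_0(V[\ell])$. The operation $V\mapsto V[\ell]$
preserves injections and surjections, so (a) follows.

For (b) we may assume that the sequence is short exact. Lift $n_\ell(W)$
generators of $W[\ell]$ to $V$, and let $V'$ be the submodule generated by the
lifts. Then $V[\ell]\subset V'+U$, so $V[2\ell]\subset V'+U[\ell]$. This gives the
first inequality. The kernel of $V_r\to W_u$ has codimension at most
$\beta^{r,u}(W)$, and it is carried into $U_u$. This gives the second.
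\end{proof}

\begin{lem}\label{lem:mv}
Let $Y^i$ be finitely many filtrations of one of the two kinds above, in a common
complex or a common Euclidean space, and let $Y^I=\bigcap_{i\in I}Y^i$. Then
\[
n_{2^q\ell}\Bigl(H_q\Bigl(\bigcup_iY^i\Bigr)\Bigr)
\le\sum_{1\le|I|\le q+1}n_\ell\bigl(H_{q+1-|I|}(Y^I)\bigr).
\]
\end{lem}

\begin{proof}
The Mayer--Vietoris spectral sequence is natural in the parameter. It filters
$H_q(\bigcup_iY^i)$ by submodules with $q+1$ successive quotients, the $k$th being
a subquotient of $\bigoplus_{|I|=k}H_{q+1-k}(Y^I)$. Apply Lemma~\ref{lem:count}.
\end{proof}

\subsection{Localization}
Fix $q$, $T$ and $J\subset[0,T)$, and put $D=\rho(T)$. By (K1) and (K3), every
simplex present at a time in $J$ has diameter at most $D$. For finite $Y$ we write
$H_j(Y)$ for the module $(H_j(K(Y,t)))_{t\in J}$. If $g\ge0$ is a function of
finite sets with $g(\emptyset)=0$, let
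\[
g^*(y)=\max\{g(Y):Y\subset\Phi\cap B(y,D')\},\qquad D'=\sqrt N(D+1)+1 .
\]
For $g(Y)=\sum_{j\le q}n_\ell(H_j(Y))$ we denote the stationary field $g^*$ by
$Z_\ell$.

\begin{lem}\label{lem:local}
Every finite set $Y$ has a family of subsets $Y_I$, each inside a cube of side
$D+1$, such that $\sum_I|Y_I|\le C|Y|$ and
\begin{equation}\label{eq:local}
n_{2^q\ell}(H_j(Y))\le\sum_I\sum_{i\le q}n_\ell(H_i(Y_I))
\qquad(j\le q,\ \ell\ge0).
\end{equation}
If $Y\subset\Phi$, then $\sum_Ig(Y_I)\le C\int_{Y^{(1)}}g^*(y)\,dy$. In particular,
\begin{equation}\label{eq:envelope}
n_{2^q\ell}(H_j(Y))\le C\int_{Y^{(1)}}Z_\ell(y)\,dy\qquad(j\le q).
\end{equation}
\end{lem}

\begin{proof}
Each simplex lies in one of the cubes $Q_z=z+[0,D+1]^N$, $z\in\Z^N$. Put
$Y_I=Y\cap\bigcap_{z\in I}Q_z$ for $1\le|I|\le q+1$. Lemma~\ref{lem:mv} gives
\eqref{eq:local}, and each point belongs to boundedly many $Y_I$. Choose a point
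$p_I$ in each nonempty $Y_I$. The balls $B(p_I,1)$ have bounded overlap, and
$g(Y_I)\le g^*(y)$ for $y\in B(p_I,1)$.
\end{proof}

For $M\ge1$ and $x\in\La_M$, the \emph{blocks} $\La_M+x+Mz$, $z\in\Z^N$, partition
$\R^N$. Let $X\subset\Phi$ be finite. Inclusion induces a morphism
\[
\iota_x\colon V^x=\bigoplus_{\text{blocks }Q}H_q(X\cap Q)\longrightarrow V=H_q(X).
\]

\begin{lem}\label{lem:blocks}
For $\eps\ge0$ let $e_\eps(x)=n_\eps(\ker\iota_x)+n_\eps(\coker\iota_x)$, and put
$\ell=2^{-q-1}\eps$. Then
\[
\frac1{M^N}\int_{\La_M}e_\eps(x)\,dx\le\frac CM\int_{X^{(1)}}Z_\ell(y)\,dy .
\]
\end{lem}

\begin{proof}
Let $X'$ consist of the points of $X$ within distance $D$ of the boundary of a
block. Let $K^x$ be the disjoint union of the filtrations $K(X\cap Q)$. A simplex
of $K(X)$ outside $K^x$ has all its vertices in $X'$. Hence $K(X)=K^x\cup K(X')$,
and $K''=K^x\cap K(X')$ is the disjoint union of the $K(X'\cap Q)$. By the
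Mayer--Vietoris sequence, $\ker\iota_x$ is a subquotient of $H_q(K'')$, and
\[
H_q(X')\to\coker\iota_x\to H_{q-1}(K'')
\]
is exact. Apply Lemma~\ref{lem:count}, and then \eqref{eq:envelope} to $X'$ and to
each $X'\cap Q$. A unit ball meets at most $3^N$ blocks, so
$e_\eps(x)\le C\int_{X'^{(1)}}Z_\ell$. A given $y$ lies within distance $D+1$ of
the boundary of a block for a fraction at most $2N(D+1)/M$ of the offsets $x$.
\end{proof}

\section{Convergence of persistence diagrams}\label{sec:conv}

We use the spatial ergodic theorem \cite[Section 12.2]{DV}: if $Z\ge0$ is a
stationary ergodic field, then $L^{-N}\int_{\La_L}Z\to\E Z(0)$ almost surely. The
averages of an integrable stationary field are uniformly integrable. In this
section $J=[0,T)$.

\subsection{Proof of Theorem~\ref{thm:vague}}
The set $\{b\le T,\ d-b\ge\ell\}$ is compact for $\ell>0$, so the assumption gives
$\E Z_\ell(0)<\infty$ for all $T$ and $\ell>0$. Conversely, for compact $A$ there
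are $T$ and $\ell>0$ with $\xi_q(Y)(A)\le n_{2^q\ell}(H_q(Y))$ for all $Y$. By
\eqref{eq:envelope},
\begin{equation}\label{eq:dom}
\xi_{q,L}(A)\le C\int_{\La_{L+2}}Z_\ell(y)\,dy .
\end{equation}
So the variables $L^{-N}\xi_{q,L}(A)$, $L\ge1$, are uniformly integrable, and it is
enough to prove almost sure convergence. The assumption passes to almost every
ergodic component of $\Phi$. We may therefore suppose that $\Phi$ is ergodic and
look for a deterministic limit. By \eqref{eq:dom}, the family $L^{-N}\xi_{q,L}$,
$L\ge1$, is almost surely relatively compact in the vague topology.

Take $X=\Phi_{\La_L}$. The average over $x$ of the sum of the diagrams of the
blocks is
\[
\xi_L^M=M^{-N}\int_{\R^N}\xi_q\bigl(X\cap(\La_M+y)\bigr)\,dy .
\]
Whenever $m_q(A,M)<\infty$, we have almost surely
\begin{equation}\label{eq:blocklimit}
L^{-N}\xi_L^M(A)\to\nu^M(A):=M^{-N}\E\,\xi_{q,M}(A).
\end{equation}
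Indeed, for $y\in\La_{L-M}$ the integrand is the stationary field
$\xi_q(\Phi_{\La_M+y})(A)$. It vanishes outside $\La_{L+M}$, and in between it is
dominated by a stationary field of mean $m_q(A,M)$.

Let $r+\eps\le s$ and $s+\eps<T$. Apply the rank inequality of
Lemma~\ref{lem:count} to $V^x\to V\to\coker\iota_x$ and to
$\ker\iota_x\to V^x\to V$. This yields
\[
\beta^{r,s+\eps}(V^x)-e_\eps(x)\le\beta^{r,s}(V)\le\beta^{r+\eps,s}(V^x)+e_\eps(x).
\]
Averaging over $x$ and using Lemma~\ref{lem:blocks}, we obtain
\begin{equation}\label{eq:sandwich}
\xi_L^M(A_{r,s+\eps})-E_L\le\xi_{q,L}(A_{r,s})\le\xi_L^M(A_{r+\eps,s})+E_L,
\qquad E_L=\frac CM\int_{\La_{L+2}}Z_\ell ,
\end{equation}
where $\ell=2^{-q-1}\eps$. Put $h(r,s)=\liminf_M\nu^M(A_{r,s})$, with $M$ running
over the integers. Let $L\to\infty$ and then $M\to\infty$. On an event $\Omega_0$
of probability one, for all rational $r,s$ and $\eps>0$ with $r+\eps<s$,
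\begin{equation}\label{eq:h}
h(r,s+\eps)\le\liminf_L\frac{\xi_{q,L}(A_{r,s})}{L^N}
\le\limsup_L\frac{\xi_{q,L}(A_{r,s})}{L^N}\le h(r+\eps,s).
\end{equation}

Let $\mu$ and $\mu'$ be vague limit points as $L\to\infty$, at possibly different
sample points of $\Omega_0$. If $r<r'<s'<s$, the compact closure of $A_{r,s}$ lies
in the interior of $A_{r',s'}$ relative to $\Delta$. Insert rational parameters in
between. The portmanteau theorem and \eqref{eq:h} then give
\[
\mu(A_{r,s})\le h(r'',s'')\le\mu'(A_{r',s'})
\qquad\text{for rational } r''\in(r,r'),\ s''\in(s',s).
\]
Letting $r'\downarrow r$ and then $s\downarrow s'$, we find
$\mu(A_{r,s'})\le\mu'(A_{r,s'})$ for all $r<s'$. By symmetry equality holds. These
sets determine a Radon measure on $\Delta$, so all limit points coincide.\qed

\subsection{Proof of Theorem~\ref{thm:weak}}
We may again assume ergodicity. Now $\E Z_0(0)<\infty$, so $\eps=0$ is allowed
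above. By \eqref{eq:envelope} and lower semicontinuity, $\nu_q(\{b<T\})<\infty$.
Since $T$ is arbitrary, it suffices to work with $b<T$ and $r,s<T$.

We first prove \eqref{eq:noescape}. Let $P$ be $\eta\Z$ or $\eta(\Z+\frac12)$. The
number of bars of a module $V$ that contain no point of $P$ is
\[
S_P(V)=n_0(V)-n_0(V|_P),
\]
where $V|_P$ is the restriction to $P\cap J$. Restriction is exact and does not
increase $n_0$. Lemma~\ref{lem:count} with $\ell=0$, which is also valid for finite
index sets, gives
\[
n_0(V)\le n_0(V^x)+n_0(\coker\iota_x),\qquad
n_0(V^x|_P)\le n_0(V|_P)+n_0(\ker\iota_x).
\]
Hence $S_P(V)\le S_P(V^x)+e_0(x)$. A bar of length at most $\eta/2$ misses one of
the two sets $P$, and a bar that misses $P$ has length less than $\eta$. Put
$B_\eta=\{b<T,\ \min(d,T)-b<\eta\}$. By Lemma~\ref{lem:blocks} and
\eqref{eq:blocklimit},
\[
\limsup_LL^{-N}\xi_{q,L}(\{b<T,\ d-b\le\eta/2\})\le2\nu^M(B_\eta)+C/M ,
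\]
with $C$ independent of $\eta$. The sets $B_\eta$ decrease to the empty set. Let
$\eta\downarrow0$ and then $M\to\infty$ to get \eqref{eq:noescape}. Together with
vague convergence, this gives the assertion on bounded test functions.

Next consider \eqref{eq:uniform} for $r\le s$. The measure $\nu^M$ is finite on
$\{b<T\}$. Given $\delta>0$, we can thus cut both axes at finitely many points so
that each open strip between consecutive cuts has mass less than $\delta$. Every
$A_{r,s}$ then lies between two members of a fixed finite family of sets whose
masses differ by at most $2\delta$. So \eqref{eq:blocklimit} holds uniformly over
the sets $A_{r,s}$. By \eqref{eq:sandwich} with $\eps=0$, the functions
$(r,s)\mapsto L^{-N}\xi_{q,L}(A_{r,s})$ are uniformly Cauchy on $r\le s<T$. They
are continuous under $r'\downarrow r$, $s'\downarrow s$. The same is true of their
uniform limit and of $\nu_q(A_{r,s})$. These last two functions agree when $r<s$
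avoid a countable set, by vague convergence. Hence they agree everywhere.

For $r>s$, the set $A_{r,s}$ is the disjoint union of $A_{s,s}$ and
$\{s<b\le r\}$. Cut $(s,r]$ into at most $T/\eta+1$ intervals $(u,v]$ of length at
most $\eta$. Each set $\{u<b\le v\}$ is the union of $A_{v,v}\setminus A_{u,v}$ and
a subset of $\{d-b\le\eta\}$. So this case follows from the previous one and
\eqref{eq:noescape}.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
One construction is used twice. Given a random finite set $Y\subset\La_M$, place
independent copies of $Y$ at the sites of a uniformly shifted cubic lattice of
spacing $M+\rho(T)+1$. The resulting process is stationary and ergodic. Distinct
copies are not joined before time $T$. So by the law of large numbers for
independent variables,
\begin{equation}\label{eq:cluster}
\E\,n_\ell(H_j(Y))=\infty\quad\Longrightarrow\quad
L^{-N}n_\ell(H_j(\Phi_{\La_L}))\to\infty\ \text{ almost surely}.
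\end{equation}

(i) Sufficiency follows from Theorem~\ref{thm:vague}. If the condition fails, there
are $j\le q$, $T$, $\ell>0$ and sets $Y_k\subset\La_M$ with
$n_\ell(H_j(Y_k))\ge2^k$. Take $Y=Y_k$ with probability $2^{-k}$. By
\eqref{eq:cluster}, the normalized mass of the compact set
$\{b\le T,\ d-b\ge\ell\}$ tends to infinity.

For uniformly continuous $\kappa$ we snap points to a grid, as in \cite{EKK}. By
\cite[Theorem C.3]{HST}, the bottleneck distance between the diagrams of $Y$ and
$Y'$ is at most the modulus of continuity of $\kappa$ at their Hausdorff distance.
Given $\ell>0$, round $Y\subset\La_M$ to a grid so fine that this modulus is less
than $\ell/3$. The bars of $Y$ of length at least $\ell$ are then matched to
distinct bars of a set with boundedly many points. The \cech\ and Rips functions
are Lipschitz, so they are covered.

(ii) Each bar in degree $j$ is created by its own $j$-simplex, so
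$\xi_j(Y)(\Delta)\le|Y|^{j+1}$. Thus the moment condition implies the assumption of
Theorem~\ref{thm:weak}. Conversely, let $\kappa$ be the Rips function on sets of at
most $q+1$ points and $\infty$ on larger sets. Then $H_q$ is the space of
$q$-cycles, and no class dies. At time $\sqrt N/2$, any $n\ge1$ points of $\La_1$
span the $q$-skeleton of a simplex, which has at least $\binom{n-1}{q+1}$
independent $q$-cycles. If $\E\,\Phi(\La_1)^{q+1}=\infty$, the compact set
$[0,\sqrt N/2]\times\{\infty\}$ therefore has infinite expected mass for all
$L\ge1$.

(iii) For $n$ points in general position, the \cech\ diagrams are those of the
alpha filtration, which has $O(n^{\lceil N/2\rceil})$ simplices by the upper bound
theorem. The number of bars is lower semicontinuous by stability, so the bound
holds for all sets. With the bound in (ii) we get
$\sum_{j\le q}\xi_j(Y)(\Delta)\le C|Y|^{\gamma_q}$, which proves the first claim.

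Now let $T=2$ and $g(Y)=\sum_{j\le q}n_0(H_j(Y))$. We claim that $g(Y)/|Y|^\gamma$
is unbounded over the nonempty subsets of a fixed cube. For $\gamma<1$ this follows
from $g(Y)\ge|Y|$. For $1\le\gamma<\gamma_q$, take an $n$-point set from
Theorem~\ref{thm:EP}, scaled to radius $1$. By Lemma~\ref{lem:local}, one of its
nonempty subsets $Y_I$ satisfies
\[
g(Y_I)\ge c\,n^{\gamma_q-1}|Y_I|\ge c\,n^{\gamma_q-\gamma}|Y_I|^\gamma ,
\]
and the claim follows. Choose $Y_k$ with $g(Y_k)\ge2^k|Y_k|^\gamma$. Let $Y=Y_k$
with probability $2^{-k}|Y_k|^{-\gamma}$, and $Y=\emptyset$ otherwise. Then
$\E|Y|^\gamma\le1$ and $\E\,g(Y)=\infty$, so \eqref{eq:cluster} applies for some
$j\le q$.\qed

\section{A volume bound for \cech\ diagrams}\label{sec:vol}

From now on $N\ge2$, the filtration is the \cech\ filtration, and $a=(N-1)/2$.
Theorem~\ref{thm:weight} rests on the following estimate.

\begin{prop}\label{prop:vol}
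Let $\Xi\subset\R^N$ be locally finite and nonempty, let $\La$ be a cube, and put
$X=\Xi\cap\La$ and $R(x)=\dist(x,\Xi)$. For $\alpha\in\R$ and
$0\le r_1<r_2\le\infty$,
\[
\int_{\Delta^\circ}d^\alpha w\,\one\{r_1<d\le r_2\}\,d\xi_q(X)
\le C\int_\La R(x)^\alpha\,\one\{cr_1\le R(x)\le r_2\}\,dx ,
\]
where $c,C>0$ depend only on $N$ and $\alpha$.
\end{prop}

We use the squared radius as parameter and put
$U_t(X)=\{x:\dist(x,X)^2\le t\}$. By the nerve theorem, the bars of this
filtration are the intervals $[b^2,d^2)$. Fix $\gamma=\gamma(N)\in(0,\frac12)$ with
the following property: for any $N$ vectors $v_i$ of length at least $\frac12$,
some unit vector $u$ has $|\langle u,v_i\rangle|\ge2\gamma$ for all $i$. This is
possible because $N$ thin equatorial bands cannot cover the sphere. Let
$\theta=\gamma^2/10$ and $J=[1,1+\theta)$. For a module $V$ on $J$ put
\[
\Pi(V)=\sum_{\text{bars}}(\text{length})^a
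=a\int_0^\infty n_\ell(V)\,\ell^{a-1}\,d\ell .
\]
For a filtration, $\Pi$ denotes the sum over all degrees. Lemmas~\ref{lem:count}
and \ref{lem:mv} hold for $\Pi$ up to constant factors.

\subsection{Intersections of clusters}
As in the approximate \cech\ filtrations of \cite{KS}, we group the points into
small clusters. The next lemma removes one dimension from the problem.

\begin{lem}\label{lem:cluster}
Let $X_1,\dots,X_k$, $k\le N$, be nonempty finite sets of diameter at most
$\theta$, and let $W_t=\bigcap_iU_t(X_i)$. Then $\Pi(W)\le C_N$.
\end{lem}

\begin{proof}
Pick $p_i\in X_i$, and translate so that the smallest ball containing the $p_i$ is
$B(0,r)$. If $r\le1-\theta$, then $W_t$ is a union of convex sets containing $0$,
so it is contractible for all $t\in J$. Assume $r>1-\theta$. There are convex
weights $\lambda_i$, vanishing unless $\|p_i\|=r$, with $\sum\lambda_ip_i=0$. Thus
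\[
\sum_i\lambda_i\|x-p_i\|^2=r^2+\|x\|^2 .
\]
For $x\in W_t$ the left side is at most $(1+2\theta)^2$, and
$(1+2\theta)^2<r^2+\gamma^2$. So $W_t\subset B(0,\gamma)$, and we may assume
$r\le1+2\theta$. If $\|p_i\|<\frac12$, then $\lambda_i=0$ and
$U_t(X_i)\supset B(0,\gamma)$, so the index $i$ can be discarded without changing
$W_t$.

Choose $u$ for the remaining vectors $p_i$, and write $x=(z,y)\in\R^{N-1}\times\R$
with $y=\langle u,x\rangle$. Each cluster is either \emph{upper}, with
$y_p\ge\gamma$ for all its points $p=(z_p,y_p)$, or \emph{lower}, with
$y_p\le-\gamma$. Both kinds occur because $\sum\lambda_ip_i=0$. Define
\[
\varphi_p(x)=\|z-z_p\|^2+
\begin{cases}(y_p-y)_+^2&\text{if $p$ is upper},\\
(y-y_p)_+^2&\text{if $p$ is lower}.\end{cases}
\]
This is the squared distance to a vertical ray from $p$. It is convex, it is at
most $\|x-p\|^2$, and it equals $\|x-p\|^2$ on $B(0,\gamma)$. We claim that
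\begin{equation}\label{eq:shadow}
W_t=\Bigl\{x:\min_{p\in X_i}\varphi_p(x)\le t\ \text{ for all }i\Bigr\}.
\end{equation}
Indeed, on the right side the convex function $\sum\lambda_i\varphi_{p_i}$ is at
most $(1+2\theta)^2$. This function equals $r^2+\|x\|^2$ on $B(0,\gamma)$, so it is
at least $r^2+\gamma^2$ outside that ball. Hence the right side lies in
$B(0,\gamma)$, and \eqref{eq:shadow} follows.

For fixed $z$, an upper cluster confines $y$ in \eqref{eq:shadow} to an upward
half-line and a lower cluster confines it to a downward half-line, possibly empty.
So the projection $x\mapsto z$ maps $W_t$ onto its image with compact intervals as
fibers. By the Vietoris--Begle theorem it induces an isomorphism of persistent
homology. A fiber is nonempty exactly when every upward half-line meets every
downward one. The image is therefore $\{\max_{i,j}F_{ij}\le t\}$, where $i$ runs
over upper and $j$ over lower clusters, and
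\[
F_{ij}=\min_{p\in X_i,\,p'\in X_j}F_{p,p'},\qquad
F_{p,p'}(z)=\min_y\max\{\varphi_p(z,y),\varphi_{p'}(z,y)\}.
\]
With $\delta=y_p-y_{p'}\ge2\gamma$, a direct computation gives
\[
F_{p,p'}(z)=\|z-z_p\|^2+\chi\bigl(\|z-z_{p'}\|^2-\|z-z_p\|^2\bigr),\qquad
\chi(e)=\begin{cases}0,&e\le-\delta^2,\\(e+\delta^2)^2/4\delta^2,&|e|\le\delta^2,\\
e,&e\ge\delta^2.\end{cases}
\]
Here $\chi$ is $C^1$ with $\chi''\le1/(2\delta^2)$. Its argument is affine in $z$
with gradient of length at most $8$, since $\|z_p\|,\|z_{p'}\|\le2$. So
$F_{p,p'}-K\|z\|^2$ is concave for $K=1+4/\gamma^2$, and
$F_{p,p'}\ge(\|z\|-2)_+^2$. Both properties pass to the class $\mathcal F$ of finite
minima of such functions. By Lemma~\ref{lem:semi} in the appendix, with $m=N-1$,
the sublevel filtration of each $F\in\mathcal F$ has $\Pi\le C$.

It remains to bound $\Pi$ for the maximum of $n\le N^2$ functions
$F_1,\dots,F_n\in\mathcal F$. We use induction on $n$. Let $Y$ and $Y'$ be the
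sublevel filtrations of $\max_{i<n}F_i$ and of $F_n$. Then $Y\cup Y'$ is that of
$\max_{i<n}\min(F_i,F_n)$, a maximum of $n-1$ members of $\mathcal F$. Apply
Lemma~\ref{lem:count} to
$H_{j+1}(Y\cup Y')\to H_j(Y\cap Y')\to H_j(Y)\oplus H_j(Y')$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:vol}}
We show that, for every $r>0$,
\begin{equation}\label{eq:onescale}
\int w\,\one\{1+\theta/2\le d^2/r^2<1+\theta\}\,d\xi_q(X)
\le C\,\bigl|\{x\in\La:cr\le R(x)\le r\}\bigr| .
\end{equation}
The proposition follows on multiplying by $r^\alpha$ and summing over a geometric
sequence of $r$ with ratio $((1+\theta)/(1+\theta/2))^{1/2}$, because each $x$ lies
in boundedly many of the sets on the right. Since $w$ is homogeneous of degree $N$,
we may take $r=1$, and we may assume $X\ne\emptyset$. A bar counted in
\eqref{eq:onescale} meets $J$ in an interval of length at least
$\min(d^2-b^2,\theta/2)\ge\theta(d^2-b^2)/4$. So the left side is at most
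$C\,\Pi(\tilde H_q(U(X)))$, where $\tilde H$ is reduced homology.

Let $\bar\La$ be the closed cube. Let $X'$ be the set of $p\in X$ for which some
$x\in\bar\La$ has $\|x-p\|=\dist(x,X)\ge\frac12$. Put $E_t=\bar\La\cap U_t(X)$ and
$E_t'=\bar\La\cap U_t(X')$. Nearest-point projection onto $\bar\La$ does not
increase distances to points of $X$, so these sets are deformation retracts of
$U_t(X)$ and $U_t(X')$. If $X'=\emptyset$, then $E_t=\bar\La$ for $t\in J$ and
there is nothing to prove. Otherwise let
$O_t=E_t'\cup\{x\in\bar\La:\dist(x,X)\ge\frac12\}$. For $t\in J$ we have
$E_t\cup O_t=\bar\La$ and $E_t\cap O_t=E_t'$. By the Mayer--Vietoris sequence,
$\tilde H_q(E_t')\to\tilde H_q(E_t)$ is onto. It therefore suffices to bound
$\Pi(H_q(U(X')))$.

Partition $\R^N$ into congruent cubes of diameter $\theta$. They split $X'$ into
$n$ nonempty clusters. Apply Lemma~\ref{lem:mv} to the filtrations of the clusters.
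Only intersections of at most $q+1\le N$ of them occur, and an intersection is
empty unless the clusters are within distance $4$ of each other. So there are at
most $Cn$ nonempty intersections, and Lemma~\ref{lem:cluster} gives
$\Pi(H_q(U(X')))\le Cn$.

Finally, let $p\in X'$. Moving along the segment from $p$ to the point $x$ in the
definition of $X'$, we find $x'\in\bar\La$ with $\|x'-p\|=\dist(x',X)=\frac12$. The
cube $\bar\La$ has diameter at least $\frac12$, so $\bar\La\cap B(x',\frac12)$
contains a ball of radius $1/(4\sqrt N)$. The interior of this ball contains no
point of $\Xi$. On the concentric ball of half the radius we thus have
$1/(8\sqrt N)\le R\le1$. Choose one such ball for each cluster. It lies within
distance $1$ of its cluster, so the balls have bounded overlap. Hence
$n\le C|\{x\in\La:c\le R(x)\le1\}|$.\qed

\section{Test functions for \cech\ diagrams}\label{sec:cech}

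\subsection{Proof of Theorem~\ref{thm:weight}}
Put $u=d^\alpha w$. Proposition~\ref{prop:vol} gives
$\xi_{q,L}(u)\le C\int_{\La_L}\dist(x,\Phi)^\alpha dx$. This yields uniform
integrability. With Theorem~\ref{thm:sharp}(i) and Fatou's lemma, it also yields
the bound on $\E\,\nu_q(u)$. As before we may assume that $\Phi$ is ergodic. In view
of vague convergence, it suffices to show that the measures $L^{-N}u\,\xi_{q,L}$
are asymptotically tight on $\Delta^\circ$, almost surely.

By Proposition~\ref{prop:vol} and the ergodic theorem,
\[
\limsup_LL^{-N}\xi_{q,L}\bigl(u\,\one\{d\notin(r_1,r_2]\}\bigr)
\le C\,\E\bigl[R^\alpha(\one\{R\le r_1\}+\one\{R\ge cr_2\})\bigr].
\]
Since $0<R<\infty$ almost surely, this tends to $0$ as $r_1\downarrow0$ and
$r_2\uparrow\infty$.

Fix $r_1$ and $r_2$. We return to the radius as parameter and take
$J=[r_1/2,2r_2)$. Let $g_\eps(Y)$ be the sum of $\min(\text{length},\eps)^a$ over
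the bars of $H_0(Y),\dots,H_q(Y)$ on $J$, that is,
\[
g_\eps(Y)=a\int_0^\eps\sum_{j\le q}n_\ell(H_j(Y))\,\ell^{a-1}\,d\ell .
\]
For $\eps<r_1/2$, a bar with $r_1<d\le r_2$ and $d-b\le\eps$ lies inside $J$ and
has $u\le C(d-b)^a$. Integrating \eqref{eq:local} in $\ell$ and using
Lemma~\ref{lem:local}, we get
\[
\xi_{q,L}\bigl(u\,\one\{r_1<d\le r_2,\ d-b\le\eps\}\bigr)
\le C\int_{\La_{L+2}}g_\eps^*(y)\,dy ,
\]
with $C$ independent of $\eps$. A finite bar that meets $J$ has $(d-b)^a\le Cw$. So
Proposition~\ref{prop:vol} with $\alpha=0$ bounds $g_\eps^*$ by a deterministic
constant. Moreover $g_\eps^*(0)\to0$ as $\eps\downarrow0$, because the maximum
involves finitely many sets, each with finitely many bars. Hence
$\E\,g_\eps^*(0)\to0$, and the ergodic theorem completes the proof of
tightness.\qed

\subsection{Proof of Theorem~\ref{thm:realize}}

\begin{lem}\label{lem:gadget}
For each $(b,d)\in\mathcal R_q$ there is a finite subset $\Gamma$ of a cube of side
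$2d$ whose $q$th diagram contains $(b,d)$ at least $c\,d^N/w(b,d)$ times, where
$c=c(N)>0$.
\end{lem}

\begin{proof}
For $q=0$ take two points at distance $2d$. Let $q\ge1$ and $h=\sqrt{d^2-b^2}$, so
that $d^N/w=(d/h)^{N-1}$.

If $d^2<2Nh^2$, one bar is enough. As in \cite[Section 2.1]{HST}, we use a
$q$-sphere of radius $d$. Choose a finite subset $\Gamma$ of it whose angular
covering radius is exactly $\arcsin(b/d)$. Such a set is obtained by moving a fine
net continuously to a single point and stopping at the first time this value is
reached. For $r<d$, a subset of the sphere fits in a ball of radius $r$ if and only
if it fits in a cap of angular radius $\arcsin(r/d)$. So the \cech\ complex is the
nerve of the caps of that radius about $\Gamma$. Its $q$th homology is nonzero
exactly when the caps cover the sphere, that is, when $r\ge b$. For $r\ge d$ the
complex is a simplex. This gives the bar $(b,d)$.

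If $d^2\ge2Nh^2$, put $n=\lfloor d/h\rfloor$ and $s^2=d^2-qh^2\ge(N-1)h^2$, and let
\[
Y=\{0,2h,\dots,2nh\}^{N-1},\qquad\Gamma=Y\times\{-s,s\}.
\]
For $jh^2\le t<(j+1)h^2$, the set $U_t(Y)$ is homotopy equivalent to the
$j$-skeleton of the cubical grid on $Y$, compatibly with inclusions (see
\cite[Example 4.3]{HST}). So $\tilde H_{q-1}(U(Y))$ consists of copies of the bar
$[(q-1)h^2,qh^2)$. There are at least $n^{N-1}$ copies, since the boundaries of the
$q$-cells parallel to a fixed coordinate $q$-plane are linearly independent.

For $t\ge s^2$ the two sets $U_t(Y\times\{\pm s\})$ are contractible, and their
intersection retracts onto $U_{t-s^2}(Y)\times\{0\}$. Hence
$H_q(U_t(\Gamma))\cong\tilde H_{q-1}(U_{t-s^2}(Y))$, naturally in $t\ge s^2$. For
$t<s^2$ the two sets are disjoint, so all their $q$-classes are dead at time $s^2$.
Therefore $\Gamma$ has at least $n^{N-1}$ bars
$[s^2+(q-1)h^2,s^2+qh^2)=[b^2,d^2)$.
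\end{proof}

The set $\Gamma$ can be taken to be a Borel function of $(b,d)$: in the first case,
let the net and its motion depend only on $\lceil d/b\rceil$ and scale by $d$.

Put $S=10\max(d,1)$. A \emph{box} of type $(b,d)$ is a cube of side $S$ packed with
$\lfloor S/10d\rfloor^N$ subcubes of side $10d$, each with a copy of $\Gamma$ at its
center. Each copy is at distance at least $4d$ from the outside of its subcube, so
it is joined to nothing else before radius $2d$. Whatever lies outside it, a box
thus contributes at least $c_1S^N/w$ bars equal to $(b,d)$, where $c_1=c_1(N)>0$.

Let $A=e/c_1$ and $c_N=2^{-N}/A$. Take a Poisson process of boxes whose centers and
types have intensity $A\,wS^{-N}\,dy\,d\mu$. Since $S\ge10$ and $\mu(w)<\infty$, a
bounded set meets finitely many boxes. Delete every box that meets another box of
equal or larger side. The surviving boxes are disjoint. Let $\Phi$ be the set of
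their points. It is a locally finite factor of a marked Poisson process, so it is
stationary and ergodic.

The expected number of other boxes that cause a given box to be deleted is at most
$2^NA\mu(w)\le1$. So each box survives with probability at least $1/e$. For compact
$B\subset\mathcal R_q$, the Mecke formula gives
\[
\E\,\xi_{q,L}(B)\ge\int_B(L-S)_+^N\cdot\frac{Aw}{S^N}\cdot\frac1e\cdot
\frac{c_1S^N}{w}\,d\mu=\int_B(L-S)_+^N\,d\mu .
\]
The mean measures converge vaguely by Theorem~\ref{thm:sharp}(i), so
$\nu_q(B)\ge\mu(B)$. Inner regularity gives $\nu_q\ge\mu$.\qed

\subsection{Proof of Corollary~\ref{cor:iff}}
Assume (a). The measures $\xi_{q,L}$ and $\nu_q$ on $\Delta^\circ$ are carried by
the closure of $\mathcal R_q$, where $f=\min(f,Cw)$. So (b) follows from
Theorem~\ref{thm:weight}, the empty process being trivial. Clearly (b) implies (c).
If (a) fails, choose $x_k\in\mathcal R_q$ with $f(x_k)\ge2^kw(x_k)$, and apply
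Theorem~\ref{thm:realize} to
\[
\mu=c_N\sum_{k\ge1}2^{-k}w(x_k)^{-1}\delta_{x_k}.
\]
Then $\nu_q(f)=\infty$. Almost sure vague convergence forces
$L^{-N}\xi_{q,L}(f)\to\infty$, so (c) fails.

For $p\ge(N-1)/2$ we have $(d-b)^p\le d^{p-N}w$, and Theorem~\ref{thm:weight}
applies with $\alpha=p-N$. By homogeneity, $(d-b)^p$ cannot satisfy (a) unless
$p=N$. A finite intensity gives $\mathbb P(R\le r)\le Cr^N$, so
$\E R^{p-N}<\infty$ for $0<p\le N$.\qed

\section{Conclusions}\label{sec:concl}
We have found the exact assumption for the strong law when either the filtration or
the process is allowed to be arbitrary, and the exact class of test functions for
\cech\ diagrams of arbitrary stationary ergodic processes. The following problems
are not settled here.
\begin{enumerate}
\item For a single pair $(\kappa,\Phi)$, the condition of Theorem~\ref{thm:vague}
is only shown to be sufficient.
\item We do not know the weight that plays the role of $w$ for Rips filtrations in
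positive degrees.
\item The processes of Theorem~\ref{thm:realize} may have infinite intensity. We
have not determined the exact class of test functions under a prescribed moment
condition. This calls for bounds on the number of bars that are sharp both in their
length and in the number of points.
\end{enumerate}

\appendix
\section{Persistence of semiconcave functions}\label{app:semi}

Approximation on a grid, in the manner of \cite{Yom,B+}, shows that a $C^{1,1}$
function of $m$ variables has $O(\ell^{-m/2})$ bars longer than $\ell$. We need the
sum of the powers $m/2$ of the lengths, for which that bound loses a logarithm.
Random rounding removes the loss.

\begin{lem}\label{lem:semi}
Let $m\ge1$ and $K>0$. Let $F\colon\R^m\to\R$ be semialgebraic, with
$F(z)\ge(\|z\|-2)_+^2$ and $F-K\|z\|^2$ concave. For the sublevel filtration of $F$
on an interval $J\subset[1,2)$, the sum of $(\mathrm{length})^{m/2}$ over all bars
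in all degrees is at most $C(m,K)$.
\end{lem}

\begin{proof}
\emph{Step 1: regularization.} Following Lasry and Lions \cite{LL}, put
\[
G(z)=\max_x\psi_z(x),\qquad\psi_z(x)=F(x)-2K\|x-z\|^2 .
\]
The function $\psi_z$ is strongly concave, so its maximizer $x(z)$ is unique and
continuous in $z$. The function $G\ge F$ is semialgebraic, and $G+2K\|z\|^2$ is
convex. Also $G-2K\|z\|^2$ is concave, being the maximum over $x$ of the jointly
concave function $F(x)-K\|x\|^2-K\|x-2z\|^2$. Hence $\nabla G$ exists and is
$4K$-Lipschitz.

We have $F(x(z))\ge G(z)$. For $z'$ on the segment from $z$ to $x(z)$,
\[
G(z')\ge\psi_{z'}(x(z))\ge G(z),\qquad F(z')\ge\psi_z(z')\ge\psi_z(z)=F(z),
\]
the second chain by concavity. So $z\mapsto x(z)$ is a homotopy inverse of the
inclusion $\{F>t\}\subset\{G>t\}$. By Alexander duality, the inclusion
$\{G\le t\}\subset\{F\le t\}$ induces isomorphisms in homology. We may therefore
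replace $F$ by $G$. Note that $\{G\le3\}\subset B(0,4)$.

\emph{Step 2: counting at one scale.} Let $n_\ell$ count the bars of $G$ on $J$ in
all degrees. We claim that, for $0<\tau\le\tau_0(m,K)$,
\begin{equation}\label{eq:grid}
n_{C_1\tau^2}\le C\tau^{-m-1}\int_{B(0,5)}\|\nabla G\|\,
\one\{\|\nabla G\|\le C_2\tau\}\,dz .
\end{equation}
Choose $\zeta\in[0,\tau)^m$ and $\omega\in[0,1)$ independently and uniformly. Take
the Freudenthal triangulation with vertices $\zeta+\tau\Z^m$, restricted to the
smallest box of grid cubes containing $B(0,5)$. Each $m$-simplex has an edge
parallel to each coordinate axis. The partial derivatives of an affine function on
the simplex are the difference quotients along these edges. Define
\[
g_0(v)=\tau^2\lfloor G(v)/\tau^2+\omega\rfloor
\]
at the vertices, and interpolate affinely. Let $g$ be $g_0$ plus a generic nonzero
linear function, so small that its values on the box are at most $\tau^2$ in
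modulus and its gradient has length at most $\tau$. Then $g$ is injective on the
vertices and $|g-G|\le C\tau^2$.

By the stability theorem \cite{CEH}, for suitable $C_1$ and $\tau_0$, the number
$n_{C_1\tau^2}$ is at most the number of bars of $g$ born by time $5/2$. These are
born at vertices $v\in B(0,4)$. The number born at $v$ is at most the total
dimension of the reduced homology of the lower link of $v$, which is bounded.

Call $v$ \emph{regular} if some partial derivative of $g$ has the same nonzero sign
on all $m$-simplices containing $v$. In that case $g$ and the other $m-1$
coordinates form a topological chart at $v$. The set $\{g\le g(v)\}$ is then locally
a half-space, the lower link is acyclic, and no bar is born at $v$.

A vertex $v$ is regular if $g_0$ is constant on its star. It is also regular if
$\|\nabla G(v)\|>C\tau$ for a large $C$, since $\nabla g$ differs from
$\nabla G(v)$ by $O(\tau)$ on the star. So the star of a nonregular vertex
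$v\in B(0,4)$ contains a coordinate edge $[v',v'']\subset B(0,5)$ such that
$g_0(v')\ne g_0(v'')$ and $\|\nabla G\|\le C_2\tau$ along the edge. Each edge serves
boundedly many vertices. Given $\zeta$, the probability that
$g_0(v')\ne g_0(v'')$ is at most
\[
\tau^{-2}|G(v')-G(v'')|\le\tau^{-2}\int_{[v',v'']}\|\nabla G\| .
\]
Averaging over $\zeta$ turns the sum of the integrals over all coordinate edges
into $m\tau^{1-m}$ times the integral over $\R^m$. This proves \eqref{eq:grid}.

\emph{Step 3: summation.} All lengths are at most $1$, and $n_{C_1\tau_0^2}\le C$
by \eqref{eq:grid}. So the sum in the lemma is at most
\[
C+C\int_0^{\tau_0}n_{C_1\tau^2}\,\tau^{m-1}\,d\tau
\le C+C\int_{B(0,5)}\int_0^\infty\frac{\|\nabla G\|}{\tau^2}\,
\one\{\tau\ge\|\nabla G\|/C_2\}\,d\tau\,dz .
\]
The inner integral is at most $C_2$.
\end{proof}

\end{document}
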